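\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd,enumitem}

\newcommand{\B}{\mathbb{B}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\bB}{\bar{\mathbb{B}}}
\newcommand{\vB}{\vec{\mathbb{B}}}
\newcommand{\bN}{{\bar N}}
\newcommand{\bG}{{\bar G}}
\newcommand{\bH}{{\bar H}}
\newcommand{\bK}{{\bar K}}
\newcommand{\bD}{{\bar D}}
\newcommand{\bp}{{\bar p}}
\newcommand{\bq}{{\bar q}}
\newcommand{\br}{{\bar r}}
\newcommand{\bal}{{\bar\alpha}}
\newcommand{\bbe}{{\bar\beta}}
\newcommand{\bla}{{\bar\lambda}}
\newcommand{\bnu}{{\bar\nu}}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{{\restriction}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\oo}{{}^\omega\omega}
\newcommand{\seq}[2]{\langle #1\mid #2\rangle}
\newcommand{\BV}[1]{\llbracket #1\rrbracket}
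\newcommand{\val}[1]{\lVert #1\rVert}
\newcommand{\ZFCm}{\mathsf{ZFC}^-}
\newcommand{\SCFA}{\mathsf{SCFA}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\MA}{\mathsf{MA}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[Iteration theorems for subversion forcing]{A short proof of the iteration theorems for subversion forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the iteration theorems of Fuchs and Switzer for subproper, $\infty$-subproper and $\infty$-subcomplete forcing from one fusion lemma about finite partial embeddings. It covers revised countable support iterations and Miyamoto's nice iterations together, and it yields the preservation of Souslin trees, of the branches of an $\omega_1$-tree, and of $\oo$-bounding. The argument also shows that Jensen's hull and suprema conditions are not needed for standard iterations with revised countable support. The Fuchs--Switzer models of $\SCFA+\neg\CH$ are obtained as an application.
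\end{abstract}

\keywords{Iterated forcing, revised countable support, nice iterations, subcomplete forcing}
\maketitle

\section{Introduction}

Jensen's subproper and subcomplete forcing notions \cite{JenSP,Jen14} generalize the proper and the $\sigma$-closed ones. The generic filter need not be generic over a given countable elementary submodel, but only over an isomorphic copy of it, found in the extension. This makes iterating them delicate. The copy changes from one stage to the next, and with it changes the set of stages that it can see.

Fuchs and Switzer \cite{FS} proved iteration and preservation theorems for these classes. They used both revised countable support (RCS) and the nice iterations of Miyamoto \cite{Miy02}. For the latter they could omit a technical clause from Jensen's definitions, and the prefix $\infty$ marks this omission. To state their results, let $\Phi$ be any one of the following properties of a forcing notion:
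\begin{itemize}
\item it is $\oo$-bounding;
\item it preserves the Souslinness of a fixed Souslin tree, or of all Souslin trees;
\item it adds no cofinal branch to a fixed $\omega_1$-tree, or to any $\omega_1$-tree.
\end{itemize}

\begin{thm}\label{thm:main}
Let $\Gamma$ be the class of subproper, of $\infty$-subproper, or of $\infty$-subcomplete forcing notions.
\begin{enumerate}
\item Let $\seq{\B_\alpha}{\alpha\le\nu}$ be a standard RCS iteration with iterands in $\Gamma$, and let $\gamma\le\nu$. Then $\B_\gamma$ forces that $\B_\nu/\dot G_\gamma$ is in $\Gamma$, and that it has $\Phi$ if the iterands do.
\item Let $\seq{\P_\alpha}{\alpha\le\nu}$ be a nice iteration with iterands in $\Gamma$. Then $\P_\nu$ is in $\Gamma$, and it has $\Phi$ if the iterands do.
\end{enumerate}
These iterations preserve $\omega_1$, and in the $\infty$-subcomplete case they add no reals.
\end{thm}

Part (1) for subproper forcing and part (2) for the two $\infty$-classes are the theorems of \cite{FS}. Without $\Phi$, the subproper case of (1) is due to Jensen \cite{JenIT}, and the $\infty$-subproper case of (2) to Miyamoto \cite{Miy11}. Part (1) for the $\infty$-classes appears to be new. The omitted clauses were introduced for the sake of RCS iterations, and work that dispenses with them has used nice iterations instead; see Sakai and Switzer \cite{SS} and Sakai \cite{Sak}.

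The purpose of these theorems in \cite{FS} is the following result on the subcomplete forcing axiom $\SCFA$, which we also prove.

\begin{thm}[Fuchs--Switzer]\label{thm:app}
Relative to a supercompact cardinal, $\SCFA+\neg\CH$ is consistent with each of the following.
\begin{enumerate}
\item There is a Souslin tree.
\item $\mathfrak d=\aleph_1<\mathfrak c$.
\item $\MA_{\aleph_1}(\sigma\text{-linked})$ together with the failure of $\MA_{\aleph_1}$.
\end{enumerate}
\end{thm}

The proofs in \cite{FS} contain six separate constructions for limit stages, each producing a coherent system of names for elementary embeddings. The three for RCS iterations presuppose Jensen's iteration theorem. The three for nice iterations build fusion structures: trees of conditions whose nodes carry further trees, tied together by a hooking relation.

We use one construction, Lemma \ref{lem:fusion}, and two things make it short. First, we record only a finite part of an embedding, with a condition forcing that this part can be completed. Finite maps are in the ground model, so there are no names to choose, mix or keep coherent. Second, hooking is unnecessary. Once a filter is generic over the countable model at all earlier stages, the path through a limit condition can be read off from it (Lemma \ref{lem:path}). Each preservation theorem then becomes a density argument in a fixed countable model, in which no embedding occurs. We quote no iteration theorem for any forcing class.

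Several ingredients are borrowed. Obtaining the final embedding as a pointwise limit is Jensen's idea. Nested antichains are Miyamoto's, as are the scheme of meeting countably many external sets $E_n$ and the choice of these sets for trees \cite[Lemmas 4.3, 5.0, 5.2]{Miy02}; these were adapted to subproper forcing in \cite{FS}. Finite approximations to embeddings occur in \cite[\S3.1]{FS}, in an absoluteness argument about factors. The diagonalization for $\oo$-bounding is Shelah's \cite[Ch.~VI]{She}; see also \cite[\S3]{Abr} and \cite{Miy01}.

Section \ref{sec:prelim} isolates the two properties of a limit stage that we need, and Section \ref{sec:fusion} proves the iteration and preservation theorems from them. In Sections \ref{sec:RCS} and \ref{sec:nice} we check these properties for RCS iterations and nice iterations. Section \ref{sec:app} contains the proof of Theorem \ref{thm:app}.

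\section{Preliminaries}\label{sec:prelim}

We speak of generic filters over $\V$ in the usual way. Thus ``there is a generic $G$ such that $\V[G]\models\psi$'' means that $\BV{\psi}\ne0$. For a complete Boolean algebra $\B$, we write $\B^+$ for $\B\setminus\{0\}$ and $\delta(\B)$ for the least size of a dense subset of $\B^+$.

\subsection{The forcing classes}

A transitive model $\bN$ of $\ZFCm$ is \emph{full} if some $L_\gamma(\bN)$, $\gamma>0$, satisfies $\ZFCm$ and has the property that each of its functions from an element of $\bN$ into $\bN$ has its range in $\bN$. By a \emph{$\theta$-frame} we mean an embedding $\sigma:\bN\prec N$ such that $N=L_\tau^A\models\ZFCm$, $H_\theta\sub N$, $\theta\in\ran(\sigma)$, and $\bN$ is countable, transitive and full. Barred letters denote objects on the side of $\bN$. If $x\in\ran(\sigma)$ has already been named, then $\bar x$ is its preimage.

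Every $z\in H_\theta$ is in the range of a $\theta$-frame. To see this, take a regular $\tau>|H_\theta|$ and a bounded $A\sub\tau$ coding $H_\theta$, and collapse a countable elementary submodel of $L_{\tau^+}[A]$ containing $z,\theta,\tau,A$. We write $\Omega=\omega_1^{\bN}$. Every elementary embedding of $\bN$ into $N$ is the identity on $\Omega$.

\begin{defn}\label{def:classes}
A complete Boolean algebra $\B$ is \emph{$\infty$-subproper} if the following holds for all sufficiently large $\theta$. Let $\sigma:\bN\prec N$ be a $\theta$-frame with $\B\in\ran(\sigma)$, let $F\sub\bN$ be finite, and let $\bp\in\bB^+$. Then there are a generic $G\sub\B$ and, in $\V[G]$, an embedding $\pi:\bN\prec N$ that agrees with $\sigma$ on $F\cup\{\bar\theta,\bB\}$, such that $\pi^{-1}[G]$ is $\bB$-generic over $\bN$ and contains $\bp$.

$\B$ is \emph{$\infty$-subcomplete} if, in addition, $\pi^{-1}[G]$ can be prescribed to be any $\bK\in\V$ that is $\bB$-generic over $\bN$ and contains $\bp$.

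$\B$ is \emph{subproper} if, in the first paragraph, one can also demand that
\[\sup\pi[\mu]=\sup\sigma[\mu]\quad\text{for all }\mu\in\Lambda.\]
Here $\Lambda$ is any prescribed finite set, each member of which is either the height of $\bN$ or, in the sense of $\bN$, a regular cardinal above $\delta(\bB)$.
\end{defn}

Jensen's subcompleteness is $\infty$-subcompleteness plus a condition on hulls, so the forcing axiom for $\infty$-subcomplete forcing implies $\SCFA$. Taking $\pi=\sigma$ shows that proper forcing is $\infty$-subproper and that $\sigma$-closed forcing is $\infty$-subcomplete.

From now on, $\Gamma$ is one of the three classes in Definition \ref{def:classes}. Say that $(\theta,z)$ \emph{verifies} $\B\in\Gamma$ if $\B,z\in H_\theta$ and the defining clause holds for those $\theta$-frames that have both $\B$ and $z$ in their range. The next lemma is Jensen's; compare \cite[Ch.~3, Lemma 2.5]{Jen14}.

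\begin{lem}\label{lem:param}
Whether $(\theta,z)$ verifies $\B\in\Gamma$ is a first order statement about $H_{|H_\theta|^+}$. If some pair verifies $\B\in\Gamma$, then $\B\in\Gamma$.
\end{lem}

\begin{proof}
Given a $\theta$-frame $\sigma:\bN\prec N$, let $k$ invert the collapse of the hull of $H_\theta\cup\ran(\sigma)$ in $N$. Then $k$ fixes $H_\theta\cup\{\theta\}$ pointwise, and $k^{-1}\circ\sigma$ is a $\theta$-frame. If $\pi$ is as required for this frame, then $k\circ\pi$ is as required for $\sigma$. So only models $N$ of size $|H_\theta|$ matter, which proves the first claim.

Now let $(\theta,z)$ verify $\B\in\Gamma$, let $\theta'>|H_\theta|$ be a cardinal, and let $\sigma:\bN\prec N$ be a $\theta'$-frame with $\B\in\ran(\sigma)$. The verifying pairs $(\theta_1,z_1)$ with $|H_{\theta_1}|<\theta'$ form a nonempty class definable in $N$ from $\theta'$ and $\B$. The least one in the canonical well-order of $N$ lies in $\ran(\sigma)$. Since $\sigma$ is then a $\theta_1$-frame, the defining clause holds for $\sigma$.
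\end{proof}

In particular, it makes no difference whether the definitions are applied to a preorder or to its completion: take $z$ to contain both.

We will use the standard lifting of frames, as in Jensen's two step theorem \cite{Jen14}. Let $\sigma:\bN\prec N$ be a $\theta$-frame, let $G$ be generic for $\B\in H_\theta$, and let $\pi:\bN\prec N$ be in $\V[G]$, with $\theta,\B\in\ran(\pi)$. If $\bG=\pi^{-1}[G]$ is generic over $\bN$, then
\[\pi^*:\bN[\bG]\prec N[G],\qquad \pi^*(\dot x^{\bG})=\pi(\dot x)^G,\]
extends $\pi$, sends $\bG$ to $G$, and is a $\theta$-frame in $\V[G]$. Here $N[G]$ is regarded as $L_\tau^{A\oplus G}$. As $N$ is definable in this structure, any elementary embedding of $\bN[\bG]$ into $N[G]$ restricts to one of $\bN$ into $N$.

\begin{obs}\label{obs:omega1}
$\infty$-subproper forcing preserves $\omega_1$, and $\infty$-subcomplete forcing adds no reals.
\end{obs}

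\begin{proof}
Suppose $p$ forces $\dot f:\omega\to\check\omega_1$. Apply Definition \ref{def:classes} to a frame with $p,\dot f$ in its range, putting their preimages in $F$. Then $p\in G$. Since $\pi\rest\Omega$ is the identity, $\dot f^G$ is the evaluation of the preimage of $\dot f$ by $\pi^{-1}[G]$. So its range is contained in $\Omega$, and it lies in $\V$ if $\pi^{-1}[G]$ does.
\end{proof}

\subsection{Nested antichains and fusion limits}

An \emph{iteration} is a sequence $\vB=\seq{\B_\alpha}{\alpha\le\nu}$ of complete Boolean algebras, each a complete subalgebra of the later ones, with $\B_0=\{0,1\}$. Its iterands have a property if each $\B_\alpha$, $\alpha<\nu$, forces $\B_{\alpha+1}/\dot G_\alpha$ to have it. Let $h_\alpha(b)$ be the least element of $\B_\alpha$ above $b$. The map $h_\alpha$ preserves suprema, $h_\alpha\circ h_\beta=h_\alpha$ for $\alpha\le\beta$, and $h_\alpha(a\wedge b)=a\wedge h_\alpha(b)$ for $a\in\B_\alpha$.

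A generic $G\sub\B_\alpha$ \emph{allows} $b$ if $h_\alpha(b)\in G$. Equivalently, $b/G\ne0$, or again, $G$ extends to a generic filter containing $b$. Since $h_\alpha$ preserves suprema,
\begin{equation}\tag{$\dagger$}
\text{if $G$ allows $\textstyle\bigvee X$, for $X$ in the ground model, then $G$ allows a member of $X$.}
\end{equation}

\begin{defn}[after Miyamoto]
Let $\lambda\le\nu$ be a limit ordinal. A \emph{nested antichain below $\lambda$} is a rooted tree $T$ of height $\omega$ in which each node $t$ carries a \emph{stage} $\ell(t)<\lambda$ and a condition $a_t\in\B_{\ell(t)}^+$, subject to the following. The immediate successors $u$ of $t$ satisfy $\ell(u)\ge\ell(t)$, and their projections $h_{\ell(t)}(a_u)$ are pairwise disjoint with supremum $a_t$.

With $T_n$ the $n$-th level of $T$ and $\beta<\lambda$, put
\[c_n^T=\bigvee_{t\in T_n}a_t,\qquad \val T=\bigwedge_{n<\omega}c^T_n,\qquad
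\val T_\beta=\bigwedge_{n<\omega}\bigvee\{a_t\mid t\in T_n,\ \ell(t)\le\beta\}.\]
We call $\val T$ the \emph{value} of $T$. A \emph{path in} a filter $H$ is an infinite branch of $T$ all of whose conditions belong to $H$.
\end{defn}

Conditions decrease along branches, and those on one level are pairwise disjoint. So a generic $H\sub\B_\lambda$ contains $\val T$ iff $T$ has a path in $H$, and this path is then unique and lies in $\V[H]$. Likewise, $\val T_\beta$, which is an element of $\B_\beta$, says that there is such a path with all stages at most $\beta$.

Nested antichains will always be obtained as follows.

\begin{obs}\label{obs:states}
Suppose we have a set of \emph{states} $t$, each with a stage $\ell(t)<\lambda$ and a condition $a_t\in\B_{\ell(t)}^+$, and a relation ``$u$ follows $t$'' which implies $\ell(u)\ge\ell(t)$. Assume that whenever $b\le a_t$ is in $\B_{\ell(t)}^+$, some $u$ that follows $t$ has $a_u\le b$. Then for every state $t_0$ there is a nested antichain $T$, labeled by states, whose value forces that there are states $t_0,t_1,\ldots$, each following the one before, with all $a_{t_n}$ in the generic filter.
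\end{obs}

\begin{proof}
Start with $t_0$. Above a node labeled $t$, place a maximal family of followers $u$ of $t$ whose projections $h_{\ell(t)}(a_u)$ are pairwise disjoint and below $a_t$. By assumption, these projections have supremum $a_t$.
\end{proof}

\begin{lem}[Path Lemma]\label{lem:path}
Let $M$ be $\V$ or a transitive model of $\ZFCm$, and in $M$, let $T$ be a nested antichain below $\lambda$. Let $H$ be an ultrafilter on $\B_\lambda$ such that $H\cap\B_\alpha$ is generic over $M$ for each $\alpha<\lambda$. If $h_\alpha(c_n^T)\in H$ for all $\alpha<\lambda$ and $n<\omega$, then $T$ has a path in $H$.
\end{lem}

\begin{proof}
For the root $t$ we have $a_t=h_{\ell(t)}(c_0^T)\in H$. Suppose $t\in T_n$ and $a_t\in H$. By genericity at stage $\ell(t)$, some immediate successor $u$ of $t$ has $h_{\ell(t)}(a_u)\in H$. Now $a_u=h_{\ell(t)}(a_u)\wedge c^T_{n+1}$. Applying $h_{\ell(u)}$ gives $a_u=h_{\ell(t)}(a_u)\wedge h_{\ell(u)}(c^T_{n+1})\in H$.
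\end{proof}

\begin{defn}
$\B_\lambda$ is a \emph{fusion limit} if the values of the nested antichains below $\lambda$ are
\begin{enumerate}[label=(F\arabic*)]
\item all nonzero, and
\item dense in $\B_\lambda$.
\end{enumerate}
$\vB$ is a \emph{fusion iteration} if all its limit stages are fusion limits.
\end{defn}

Let $D_\lambda$ be the set of nonzero conditions $a\wedge\val T$, where $a\in\bigcup_{\alpha<\lambda}\B_\alpha$ and $T$ is a nested antichain below $\lambda$. In a fusion limit, $D_\lambda$ is dense.

\section{Fusion iterations}\label{sec:fusion}

Fix an iteration $\vB=\seq{\B_\alpha}{\alpha\le\nu}$ with iterands in $\Gamma$. Take $\theta>2^{|\B_\nu|}$ so large that $\vB\in H_\theta$ and each iterand is forced to satisfy Definition \ref{def:classes} at $\theta$. Fix a $\theta$-frame $\sigma:\bN\prec N$ with $\vB\in\ran(\sigma)$, and write $\seq{\bB_\bal}{\bal\le\bnu}$ for the preimage of $\vB$. Note that $N$ computes all the notions of the last subsection correctly.

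Two further parameters let us treat the three classes at once.
\begin{itemize}
\item In the $\infty$-subcomplete case, fix a filter $\bK\sub\bB_\bnu$ generic over $\bN$ and let $Q=\bK$. Otherwise let $Q=\bB_\bnu^+$.
\item In the subproper case, fix a set $\Lambda$ as in Definition \ref{def:classes} for $\B_\nu$. Otherwise let $\Lambda=\emptyset$.
\end{itemize}

\begin{defn}
A \emph{position at} $\bal\le\bnu$ is a pair $(G,\pi)$ such that
\begin{enumerate}
\item $\pi:\bN\prec N$ agrees with $\sigma$ on the preimages of $\theta$ and $\vB$, and $\sup\pi[\mu]=\sup\sigma[\mu]$ for $\mu\in\Lambda$;
\item $G$ is $\B_{\pi(\bal)}$-generic over $\V$, and $\pi\in\V[G]$;
\item $\bG=\pi^{-1}[G]$ is $\bB_\bal$-generic over $\bN$, and $\bG\sub Q$.
\end{enumerate}
The position \emph{allows} $\bp$ if $\bG$ does.
\end{defn}

For example, $(\{1\},\sigma)$ is a position at $0$ which allows every member of $Q$. We will prove the following statement by induction on $\bbe\le\bnu$.
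\begin{quote}
$\Ext(\bbe)$: Let $(G,\pi)$ be a position at some $\bal\le\bbe$ that allows $\bp\in Q$, and let $F\sub\bN$ be finite. Then there is a position $(H,\rho)$ at $\bbe$ that allows $\bp$, with $G\sub H$ and $\rho\rest F=\pi\rest F$.
\end{quote}

\begin{lem}\label{lem:succ}
If $\bbe<\bnu$ and $\Ext(\bbe)$ holds, then so does $\Ext(\bbe+1)$.
\end{lem}

\begin{proof}
By $\Ext(\bbe)$, we may assume that the given position $(G,\pi)$ is at $\bbe$. Let $\beta=\pi(\bbe)$. In $\V[G]$, apply Definition \ref{def:classes} to $\B_{\beta+1}/G$, the frame $\pi^*$ and the condition $h_{\bbe+1}(\bp)/\bG$, adding $\bG$, $\bbe$ and the preimage of $\vB$ to $F$. In the $\infty$-subcomplete case, prescribe the filter $(\bK\cap\bB_{\bbe+1})/\bG$. In the subproper case, prescribe $\Lambda$. This is legitimate because $\B_\beta$ and $\B_{\beta+1}/G$ have density at most $\delta(\B_\nu)$, so that regular cardinals above $\delta(\B_\nu)$ stay regular and lie above the density of the iterand.

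We get a generic $I\sub\B_{\beta+1}/G$ and an embedding $\rho^*:\bN[\bG]\prec N[G]$. Let $H=\{b\in\B_{\beta+1}\mid b/G\in I\}$ and $\rho=\rho^*\rest\bN$. Since $\rho^*(\bar b/\bG)=\rho(\bar b)/G$, the filter $\rho^{-1}[H]$ is the composition of $\bG$ with $(\rho^*)^{-1}[I]$. So it is generic over $\bN$, is contained in $Q$, and contains $h_{\bbe+1}(\bp)$.
\end{proof}

\subsection{The fusion lemma}

In the next lemma, the sequences indexed by $n$ belong to $\V$. Neither they nor the sets $E_n$ have to be in $\bN$.

\begin{lem}[Fusion Lemma]\label{lem:fusion}
Let $\bla\le\bnu$ be a limit ordinal, let $\bal_0<\bal_1<\cdots$ be cofinal in $\bla$, and let $E_n\sub\bD_\bla\cap Q$ for $n<\omega$. Assume:
\begin{enumerate}[label=\textnormal{(A\arabic*)}]
\item every nested antichain in $\vB$ has nonzero value;
\item $\Ext(\bbe)$ holds for all $\bbe<\bla$;
\item a position at $\bal_n$ that allows $\bq\in E_n$ also allows some $\br\le\bq$ in $E_{n+1}$.
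\end{enumerate}
Let $(G,\pi)$ be a position at $\bal_0$ that allows $\bq_0\in E_0$, and let $F\sub\bN$ be finite. Then there are a $\B_{\pi(\bla)}$-generic $H\supseteq G$ and $\rho\in\V[H]$ such that, with $\bH=\rho^{-1}[H]$:
\begin{enumerate}[label=\textnormal{(C\arabic*)}]
\item $\rho:\bN\prec N$, $\rho\rest F=\pi\rest F$, and $\sup\rho[\mu]=\sup\sigma[\mu]$ for $\mu\in\Lambda$;
\item $\bH\cap\bB_\bal$ is generic over $\bN$ for every $\bal<\bla$;
\item $\bH$ contains $\bq_0$ and meets every $E_n$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $F$ contains $\bla$, $\bal_0$, $\bq_0$ and the preimages of $\theta$ and $\vB$. Let $\lambda=\pi(\bla)$ and $\bN=\{x_n\mid n<\omega\}$.

Suppose that $\bq\in E_n$ and that $e\supseteq\pi\rest F$ is a finite partial elementary map from $\bN$ to $N$ with $\bal_n,\bq\in\dom(e)$. In $\B_{e(\bal_n)}$, let
\[b(n,e,\bq)=\BV{\text{for some $\pi'\supseteq e$, $(\dot G,\pi')$ is a position at $\bal_n$ that allows $\bq$}}.\]
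A \emph{state} is a tuple $(n,e,\bq,a)$ with $a\le b(n,e,\bq)$ in $\B^+_{e(\bal_n)}$. Its stage is $e(\bal_n)<\lambda$, and its condition is $a$. A state $(n+1,e',\br,a')$ \emph{follows} it if $e\sub e'$, $\br\le\bq$, and
\begin{enumerate}[label=(\roman*)]
\item $x_n\in\dom(e')$;
\item whenever $k\le n$ and $x_k$ is a maximal antichain of $\bB_{\bal_n}$, there is $\bar c\in x_k\cap\dom(e')$ with $a'\le e'(\bar c)$;
\item whenever $x_n\in\mu\in\Lambda$, there is $\xi\in\mu\cap\dom(e')$ with $\sigma(x_n)\le e'(\xi)$.
\end{enumerate}

We check the hypothesis of Observation \ref{obs:states}. Given a state $(n,e,\bq,a)$ and $b\le a$ in $\B^+_{e(\bal_n)}$, take a generic $G'\ni b$ and a witness $\pi'\supseteq e$ in $\V[G']$. By (A3), the position $(G',\pi')$ allows some $\br\le\bq$ in $E_{n+1}$. Let $e'\supseteq e$ be a finite part of $\pi'$ whose domain contains $\bal_{n+1}$, $\br$, $x_n$, witnesses for (iii), and, for each antichain $x_k$ in (ii), its element $\bar c_k$ with $\pi'(\bar c_k)\in G'$. These witnesses exist because $(G',\pi')$ is a position. By $\Ext(\bal_{n+1})$, the filter $G'$ extends to a generic filter containing $b(n+1,e',\br)$. Hence
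\[a'=b\wedge\bigwedge_k e'(\bar c_k)\wedge b(n+1,e',\br)\]
is nonzero, and $(n+1,e',\br,a')$ is the follower we need.

Let $b_0=b(0,\pi\rest F,\bq_0)$, and note that $b_0\in G$. Consider any $a\le b_0$ in $\B^+_{\pi(\bal_0)}$. By Observation \ref{obs:states} and (A1), there is a generic $H\sub\B_\lambda$ such that $\V[H]$ contains a sequence of states $(n,e_n,\bq_n,a_n)$, starting with $(0,\pi\rest F,\bq_0,a)$, each following the one before, with all $a_n\in H$. We claim that $\rho=\bigcup_ne_n$ satisfies (C1)--(C3).

By (i), $\rho$ is total, and it is elementary because each $e_n$ is. Let $\mu\in\Lambda$. Each $e_n$ is part of the embedding of a position, so $\sup\rho[\mu]\le\sup\sigma[\mu]$. The reverse inequality follows from (iii). This proves (C1).

The set $\bH$ is an ultrafilter on $\bB_\bla$. If $x_k$ is a maximal antichain of some $\bB_\bal$ with $\bal<\bla$, then it is a maximal antichain of $\bB_{\bal_n}$ for all large $n$. So $\bH$ meets it, by (ii). This proves (C2).

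For (C3), we show that each $\bq_n$ is in $\bH$. For every $m$ we have $a_m\le\rho(h_{\bal_m}(\bq_m))$, so $h_{\bal_m}(\bq_m)\in\bH$. Since the $\bq_m$ decrease and the $\bal_m$ are cofinal, it follows that
\[h_\bal(\bq_n)\in\bH\quad\text{for all }\bal<\bla.\]
In $\bN$, write $\bq_n=\bar d\wedge\val{\bar U}$, as in the definition of $\bD_\bla$. The display shows that $\bar d\in\bH$. Together with (C2) and the Path Lemma, it also shows that $\bar U$ has a path in $\bH$. The pointwise image of this path under $\rho$ is a path of $\rho(\bar U)$ in $H$. As $H$ is generic over $\V$, we get $\rho(\val{\bar U})=\val{\rho(\bar U)}\in H$. Thus $\bq_n\in\bH$.

Finally, let $w\in\B_\lambda$ be the Boolean value of ``some $\rho$ satisfies (C1)--(C3)''. This statement mentions $\pi$ only through $\pi\rest F\in\V$. We have shown that every $a\le b_0$ in $\B^+_{\pi(\bal_0)}$ is compatible with $w$. So $b_0\le h_{\pi(\bal_0)}(w)$, and $G$ allows $w$, as required.
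\end{proof}

\subsection{The iteration theorem}

\begin{thm}\label{thm:iter}
If $\vB$ is a fusion iteration with iterands in $\Gamma$, then $\Ext(\bbe)$ holds for all $\bbe\le\bnu$, and $\B_\nu\in\Gamma$.
\end{thm}

\begin{proof}
$\Ext(0)$ is trivial, and Lemma \ref{lem:succ} handles successors. Let $\bla$ be a limit, and let $(G,\pi)$ be a position at $\bal_0<\bla$ that allows $\bp\in Q$. We may assume that the given $F$ contains $\bla$ and the preimages of $\theta$ and $\vB$. Choose $\bal_0<\bal_1<\cdots$ cofinal in $\bla$. Let $\seq{O_n}{n<\omega}$ list the subsets of $\bD_\bla$ that belong to $\bN$ and are dense in $\bB_\bla$; by (F2), every dense open set of $\bN$ contains one. Put $E_n=O_n\cap Q$.

A position that allows $\bq\in\bB_\bla\cap Q$ allows, for each $n$, some $\br\le\bq$ in $E_n$. If $Q=\bB_\bnu^+$, this is $(\dagger)$. If $Q=\bK$, it holds because $\bK$ is generic and every position allows every member of $\bK$. This gives (A3), and also a condition $\bq_0\le h_\bla(\bp)$ in $E_0$ that $(G,\pi)$ allows.

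Take $H$ and $\rho$ from the Fusion Lemma. Then $\bH$ meets every $O_n\cap Q$, so it is generic over $\bN$. It is contained in $Q$: if $Q=\bK$, consider the $O_n$ consisting of the conditions that decide a given element of $\bB_\bla$. So $(H,\rho)$ is a position at $\bla$, and it allows $\bp$ since $\bq_0\in\bH$.

This completes the induction. Applied to the position $(\{1\},\sigma)$, for arbitrary $\sigma$, $\bK$ and $\Lambda$, the statement $\Ext(\bnu)$ says that $(\theta,\vB)$ verifies $\B_\nu\in\Gamma$. Now use Lemma \ref{lem:param}.
\end{proof}

\begin{remark}\label{rem:top}
The proof of $\Ext(\bbe)$ for $\bbe<\bnu$ does not use (F2) at $\nu$.
\end{remark}

\subsection{Preserving trees and $\oo$-bounding}

\begin{thm}\label{thm:pres}
Let $\vB=\seq{\B_\alpha}{\alpha\le\nu}$ be a fusion iteration of $\infty$-subproper forcings, with $\nu$ a limit, and let $S$ be an $\omega_1$-tree. Each of the following properties holds of $\B_\nu$ if it holds of all $\B_\alpha$, $\alpha<\nu$:
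\begin{enumerate}[label=\textnormal{(\alph*)}]
\item forcing that $S$ is Souslin;
\item adding no cofinal branch to $S$;
\item being $\oo$-bounding.
\end{enumerate}
\end{thm}

\begin{proof}
Let $D=D_\nu$. In each part we are given $p\in D$ and a $\B_\nu$-name. Choose the frame $\sigma$ with these and $S$ in its range, and let $F$ consist of their preimages and that of $\vB$. Choose $0=\bal_0<\bal_1<\cdots$ cofinal in $\bnu$. We will define sets $E_n\sub\bD$ that satisfy (A3), with $\bp\in E_0$. The Fusion Lemma, applied to $(\{1\},\sigma)$, then gives a generic $H\ni p$ and an embedding $\rho$ that agrees with $\sigma$ on $F$, such that $H$ meets every $\rho[E_n]$.

When checking (A3), $\bG$ denotes a filter that is $\bB_{\bal_n}$-generic over $\bN$ and allows $\bq\in E_n$. By elementarity, $\bN$ believes that every $\bB_\bal$ with $\bal<\bnu$ has the property in question.

For (a) and (b), assume that the nodes of $S$ are countable ordinals. Then $\bar S$ is the part of $S$ below level $\Omega$, and $\rho$ fixes it pointwise. Let $\{s_n\mid n<\omega\}$ be level $\Omega$ of $S$, and let $E_0=\{\bp\}$.

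\medskip
(a) Let $\dot A$ name a maximal antichain of $S$, and let $\bar A$ be its preimage. Put
\[E_{n+1}=\{\br\in\bD\mid \br\le\BV{s\in\bar A}\text{ for some }s<_Ss_n\}.\]
The set $Y=\{s\in\bar S\mid\bG\text{ allows }\bq\wedge\BV{s\in\bar A}\}$ is in $\bN[\bG]$. By $(\dagger)$, every node of $\bar S$ is comparable with a member of $Y$, so the minimal elements of $Y$ form a maximal antichain. As $\bar S$ is Souslin in $\bN[\bG]$, this antichain lies below some level $\xi<\Omega$. The predecessor of $s_n$ on level $\xi$ is therefore above some $s\in Y$. By $(\dagger)$, $\bG$ allows some $\br\in\bD$ below $\bq\wedge\BV{s\in\bar A}$. This proves (A3).

In $\V[H]$, each $s_n$ is above a member of $\dot A^H$, so $\dot A^H\sub\bar S$ is countable. Since $p$ was arbitrary, $\B_\nu$ forces all antichains of $S$ to be countable. This suffices, because $\omega_1$ is preserved and an uncountable antichain would split off any new cofinal branch.

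\medskip
(b) Suppose $p$ forces that $\dot b$ is a cofinal branch not in $\V$, and let $\bar b$ be the preimage of $\dot b$. Put
\[E_{n+1}=\{\br\in\bD\mid \br\le\bp\wedge\BV{s\in\bar b}\text{ for some $s\in\bar S$ with }s\not<_Ss_n\}.\]
Let $Y=\{s\in\bar S\mid\bG\text{ allows }\bq\wedge\BV{s\in\bar b}\}$. Over $\bN[\bG]$, the condition $\bq/\bG$ forces $\bar b\sub Y$. If $Y$ were a chain, it would force $\bar b=Y$. Then $Y$ would be a cofinal branch in $\bN[\bG]$, hence in $\bN$, contrary to $\bq\le\bp$. So $Y$ has two incomparable nodes, and one of them is not below $s_n$. Now (A3) follows from $(\dagger)$.

In $\V[H]$, the branch $\dot b^H$ contains no $s_n$, so it misses level $\Omega$. This is a contradiction.

\medskip
(c) Let $\dot x$ name an element of $\oo$, and order $\oo$ pointwise. Given a generic $G\sub\B_\alpha$, call $z\in\oo$ a \emph{guess} for $q\in D$ if $\V[G]$ contains a sequence $q\ge r_0\ge r_1\ge\cdots$ of members of $D$, all allowed by $G$, such that $r_k$ forces $\dot x\rest k=z\rest k$. By $(\dagger)$, if $G$ allows $q$, then $q$ has a guess. Say that $g\in\oo\cap\V$ \emph{covers $q$ at $\alpha$} if $h_\alpha(q)$ forces, in $\B_\alpha$, that $q$ has a guess $z\le g$.
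\begin{enumerate}
\item[$(*)$] Let $\beta<\nu$, and let $r\in D$ force $\dot x\rest k=v$. Then for densely many $d\le h_\beta(r)$ in $\B_\beta$, some $g\supseteq v$ covers $d\wedge r$ at $\beta$.
\end{enumerate}
Indeed, $h_\beta(r)$ forces that $r$ has a guess, and any such guess extends $v$. As $\B_\beta$ is $\oo$-bounding, densely many $d\le h_\beta(r)$ force that there is one below a particular $g\supseteq v$ in $\V$. Meeting the witnessing sequence with $d$ shows that it is also a guess for $d\wedge r$, and $h_\beta(d\wedge r)=d$. This proves $(*)$.

We now use these notions in $\bN$, for the preimage $\bar x$ of $\dot x$. Choose $y\in\oo\cap\V$ that eventually dominates all reals of $\bN$ and lies above some guess for $\bp$ over the trivial filter. Let $E_n$ consist of those $\br\in\bD$ that force $\bar x\rest n\le y\rest n$ and are covered at $\bal_n$ by some $g\in\bN$ with $g\le y$. Then $\bp\in E_0$.

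For (A3), take a guess $z\le y$ for $\bq$ in $\bN[\bG]$, witnessed by $\seq{r_k}{k<\omega}$. By $(*)$ and $(\dagger)$, we can choose in $\bN[\bG]$ a sequence of pairs $(d_k,g_k)\in\bN$ such that
\begin{itemize}
\item $d_k\le h_{\bal_{n+1}}(r_k)$ is in $\bB_{\bal_{n+1}}$ and is allowed by $\bG$, and
\item $g_k\supseteq z\rest k$ covers $d_k\wedge r_k$ at $\bal_{n+1}$.
\end{itemize}
The function $g^*(m)=\max_{k\le m}g_k(m)$ is in $\bN[\bG]$, so it is bounded by a real of $\bN$. Fix $k>n$ with $g^*(m)\le y(m)$ for all $m\ge k$. Then $g_k\le y$, since $g_k$ agrees with $z$ below $k$ and is bounded by $g^*$ from $k$ on. So $d_k\wedge r_k$ is a member of $E_{n+1}$ below $\bq$. It is allowed by $\bG$ because its projection to $\bB_{\bal_{n+1}}$ is $d_k$.

In $\V[H]$ we have $\dot x^H\rest n\le y\rest n$ for all $n$, so $\dot x^H\le y$.
\end{proof}

\begin{cor}\label{cor:pres}
If the iterands of a fusion iteration are $\infty$-subproper and have $\Phi$, then all its stages have $\Phi$.
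\end{cor}

\begin{proof}
Use induction on the stage, treating each tree in $\V$ separately. Successor steps are immediate, and limit steps are given by Theorem \ref{thm:pres}.
\end{proof}

\section{RCS iterations}\label{sec:RCS}

A \emph{thread} below $\lambda$ is a sequence $\seq{b_\alpha}{\alpha<\lambda}$ with $0\ne b_\alpha=h_\alpha(b_\beta)$ for $\alpha\le\beta<\lambda$. It is determined by any final segment. It is an \emph{RCS thread} if it is eventually constant or some $b_\alpha$ forces, in $\B_\alpha$, that $\cf(\lambda)=\omega$. In the \emph{inverse limit}, the infima of threads are nonzero and dense. In the \emph{RCS limit}, the same is true of the infima of RCS threads. An RCS iteration takes RCS limits throughout. Of the definition of a \emph{standard} iteration we need only that $\B_{\alpha+1}$ forces $|\delta(\B_\alpha)|\le\omega_1$ for every $\alpha$.

\begin{thm}\label{thm:RCS}
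Every standard RCS iteration of $\infty$-subproper forcings is a fusion iteration.
\end{thm}

\begin{proof}
Let $\lambda$ be a limit, and assume that all earlier limits are fusion limits. We first prove (F1). Call a nested antichain $T$ below $\lambda$ \emph{long} if $\val T_\beta=0$ for all $\beta<\lambda$. This depends only on the algebras $\B_\beta$ with $\beta<\lambda$. Since $\val T_\beta\le\val T$, it suffices to consider long $T$.

\begin{enumerate}
\item[(A)] \emph{The stages of a long $T$ are unbounded in $\lambda$.}
\end{enumerate}
Suppose that their supremum is $\beta<\lambda$, so that $\val T=\val T_\beta=0$. If some $t$ has stage $\beta$, then so do all nodes above it, and $a_t\le\val T$. Otherwise $T$ is a nested antichain below the limit $\beta$, where (F1) holds. Both are impossible.

\begin{enumerate}
\item[(B)] \emph{If $T$ is long, then the conditions $b_\alpha=\bigvee\{h_\alpha(a_t)\mid\ell(t)\ge\alpha\}$ form a thread, and $\bigwedge_{\alpha<\lambda}b_\alpha\le\val T$, however the limit at $\lambda$ is formed.}
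\end{enumerate}
By (A), $b_\alpha\neq0$. Let $\alpha<\beta<\lambda$. Clearly $h_\alpha(b_\beta)\le b_\alpha$. For the converse, let $\ell(t)\ge\alpha$ and let $c\le h_\alpha(a_t)$ be in $\B_\alpha^+$. The nodes $u$ at or above $t$ with $c\wedge a_u\ne0$, relabeled by $c\wedge a_u$, form a nested antichain, which is again long. By (A), one of them has stage at least $\beta$, so $c\wedge b_\beta\ne0$. Hence $h_\alpha(a_t)\le h_\alpha(b_\beta)$, and we have a thread.

Next, $a_t\le h_{\ell(t)}(c^T_n)$ for all $t\in T_m$ and all $n$. This is trivial for $n\le m$, and follows for larger $n$ by induction on $n-m$ from $a_t=\bigvee_uh_{\ell(t)}(a_u)$. So $b_\alpha\le h_\alpha(c_n^T)$. By the Path Lemma, a generic filter that contains every $b_\alpha$ contains $\val T$. This proves (B). In particular, \emph{the inverse limit at $\lambda$ satisfies} (F1).

Now fix a long $T$, with its thread $\seq{b_\alpha}{\alpha<\lambda}$. Suppose that for some $\alpha$, some $c\le b_\alpha$ in $\B_\alpha^+$ forces $\cf(\lambda)=\omega$. Then $\seq{c\wedge b_\beta}{\alpha\le\beta<\lambda}$ determines an RCS thread, and $\val T\ne0$ by (B). So assume that every $b_\alpha$ forces $\cf(\lambda)>\omega$. We will reach a contradiction.

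\medskip
\noindent\emph{Case 1:} $\delta(\B_\alpha)<\cf(\lambda)$ for all $\alpha<\lambda$.

Suppose the stages on $T_n$ are at most $\alpha<\lambda$. The projections $h_{\ell(t)}(a_u)$, for $t\in T_n$ and $u$ an immediate successor of $t$, form an antichain in $\B_\alpha$. So $|T_{n+1}|\le\delta(\B_\alpha)<\cf(\lambda)$. By induction, the stages on each level are bounded in $\lambda$. As $\cf(\lambda)>\omega$, this contradicts (A).

\medskip
\noindent\emph{Case 2:} $\cf(\lambda)\le\delta(\B_\alpha)$ for some $\alpha<\lambda$.

Let $\gamma=\alpha+1$. By Theorem \ref{thm:iter}, $\B_\gamma$ preserves $\omega_1$. By standardness, there is a $\B_\gamma$-name $\dot f$ that $b_\gamma$ forces to be an increasing cofinal map from $\omega_1$ to $\lambda$.

Consider the iteration that agrees with $\vB$ below $\lambda$ and ends with the inverse limit at $\lambda$. It satisfies (A1), as noted above, and (A2), by Remark \ref{rem:top}. In it, $q=b_\gamma\wedge\val T$ is nonzero by (B), so $q\in D_\lambda$. Choose a frame with this iteration and $T,\gamma,\dot f,q$ in its range, and let $F$ consist of their preimages. Apply the Fusion Lemma to $(\{1\},\sigma)$, with $E_n=\{\bq\}$ for all $n$, to obtain $H$ and $\rho$.

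Since $\val{\bar T}\in\bH$, the Path Lemma gives a path of $\bar T$ in $\bH$. Its image is a path of $T$ in $H$, with all stages in $\ran(\rho)$. By (C2), $\rho$ lifts to $\bN[\bH\cap\bB_{\bar\gamma}]$. The lift sends a cofinal map $\bar f:\Omega\to\bla$ to $f=\dot f^{H\cap\B_\gamma}$, and $\rho(\bar f(\xi))=f(\xi)$ for $\xi<\Omega$. So $\ran(\rho)\cap\lambda\sub f(\Omega)$. Thus $\val T_{f(\Omega)}\in H$, although $T$ is long. This contradiction completes the proof of (F1).

\medskip
For (F2), it now suffices to find, for each RCS thread $\seq{b_\alpha}{\alpha<\lambda}$, a nested antichain whose value is below every $b_\alpha$. If the thread is eventually constant, take a single branch labeled by its eventual value.

Otherwise, fix $\gamma$ and $\B_\gamma$-names $\dot\xi_n$ which $b_\gamma$ forces to be increasing and cofinal in $\lambda$, with $\dot\xi_0=\gamma$. Let the states be the triples $(n,\xi,a)$ with $\gamma\le\xi<\lambda$ and $a\le b_\xi\wedge\BV{\dot\xi_n=\xi}$ in $\B_\xi^+$. Such a state has stage $\xi$ and is followed by all states $(n+1,\xi',a')$ with $\xi'\ge\xi$. Given $b\le a$ in $\B_\xi^+$, strengthen it in $\B_\xi$ to decide $\dot\xi_{n+1}=\xi'$. Then $(n+1,\xi',b\wedge b_{\xi'})$ is a follower. So Observation \ref{obs:states} applies to $(0,\gamma,b_\gamma)$. The resulting value forces cofinally many $b_\xi$, and hence all of them, into the generic filter.
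\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Each of the three classes consists of $\infty$-subproper forcings. So the case $\gamma=0$ follows from Theorems \ref{thm:RCS} and \ref{thm:iter} and Corollary \ref{cor:pres}.

In general, let $G$ be $\B_\gamma$-generic, and apply that case in $\V[G]$ to the tail $\seq{\B_\alpha/G}{\gamma\le\alpha\le\nu}$. The tail is standard and has the same iterands. It is an RCS iteration by the usual factor lemma (see \cite{UF,VAS}), whose proof is as follows. Each $\B_\gamma$-name for an element of $\B_\alpha/\dot G$ is forced to equal $b/\dot G$ for a unique $b\in\B_\alpha$. The map $b\mapsto b/G$ commutes with the projections and with infima of ground model sets. So the RCS threads of the tail are exactly the images of the RCS threads in $\V$ whose $\gamma$-th entry is in $G$.
\end{proof}

\section{Nice iterations}\label{sec:nice}

It remains to translate Miyamoto's definitions. Let $\seq{\P_\alpha}{\alpha\le\nu}$ be a nice iteration. So $\P_\alpha$ is a separative preorder whose conditions are sequences of length $\alpha$. Let $\B_\alpha$ be its completion. Padding conditions with trivial coordinates makes $\seq{\B_\alpha}{\alpha\le\nu}$ an iteration in our sense. For $p\in\P_\beta$ and $\alpha\le\beta$ we have $h_\alpha(p)=p\rest\alpha$, and if $r\le p\rest\alpha$ is in $\P_\alpha$, then $r\wedge p=r^\frown p\rest[\alpha,\beta)$.

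Miyamoto's nested antichains are those of ours in which $a_t\in\P_{\ell(t)}$ for all $t$; we say that these lie \emph{in $\vec\P$}. His limit conditions are the \emph{mixtures} of such antichains. We need only the following basic properties of mixtures, which hold whatever the iterands are. We state them in Boolean notation.

\begin{fact}[Miyamoto]\label{fact:mix}
Let $\lambda\le\nu$ be a limit.
\begin{enumerate}
\item Every $p\in\P_\lambda$ is a mixture of a nested antichain in $\vec\P$ below $\lambda$, and every such antichain has a mixture in $\P_\lambda$ \textup{(\cite[\S3]{Miy02}; see also \cite[Fact 3.21]{Lie})}.
\item If $p\in\P_\lambda$ and $\beta\le\lambda$ is a limit, then $h_\beta(p)=\bigwedge_{\alpha<\beta}h_\alpha(p)$ \textup{(\cite[Prop.~1.7]{Miy02})}.
\item If $p\in\P_\lambda$ is a mixture of $T$, then \textup{(\cite[Prop.~2.5]{Miy02})}:
\begin{enumerate}
\item $a_t\le h_{\ell(t)}(p)$ for all $t$, with equality at the root;
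\item $a_u=h_{\ell(t)}(a_u)\wedge h_{\ell(u)}(p)$ if $u$ is an immediate successor of $t$;
\item if $\beta<\lambda$, $q\in\P_\beta$ and $q\le h_\beta(p)\wedge\val T_\beta$, then $q\le p$.
\end{enumerate}
\end{enumerate}
\end{fact}

\begin{thm}\label{thm:nice}
The completions of the stages of a nice iteration form a fusion iteration.
\end{thm}

\begin{proof}
We claim that a mixture $p$ of $T$ equals $\val T$. Let $H\sub\B_\lambda$ be generic. If $p\in H$, then the condition at the root is in $H$ by (3)(a). If $a_t\in H$, then the immediate successor $u$ with $h_{\ell(t)}(a_u)\in H$ has $a_u\in H$ by (3)(b). So $T$ has a path in $H$. Conversely, suppose $T$ has a path in $H$, and let $\beta\le\lambda$ be the supremum of its stages. By (3)(a) and (2), $h_\beta(p)\in H$. If $\beta=\lambda$, this says that $p\in H$. Otherwise $\val T_\beta\in H$, and $p\in H$ by (3)(c).

By (1), the values of the nested antichains in $\vec\P$ are therefore nonzero and dense. Now let $T$ be an arbitrary nested antichain below $\lambda$. Take as states the pairs $(t,p)$ with $p\le a_t$ in $\P_{\ell(t)}$, and let $(u,p')$ follow $(t,p)$ if $u$ is an immediate successor of $t$. Starting at the root of $T$, Observation \ref{obs:states} gives a nested antichain $U$ in $\vec\P$ with $\val U\le\val T$. So $\val T\ne0$.
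\end{proof}

Part (2) of Theorem \ref{thm:main} now follows from Theorem \ref{thm:iter} and Corollary \ref{cor:pres}. Its last sentence is Observation \ref{obs:omega1}.

\section{Applications}\label{sec:app}

Theorem \ref{thm:app} follows from Theorem \ref{thm:main}(1) by Baumgartner's argument, as in \cite[\S4]{FS}. Nothing from Section \ref{sec:nice} is needed. We first recall two known facts.

\begin{obs}\label{obs:souslin}
Forcing that is $\sigma$-linked or $\infty$-subcomplete preserves Souslin trees.
\end{obs}

\begin{proof}
Let $\dot A$ name a maximal antichain of a Souslin tree $S$. The nodes forced into $\dot A$ by members of one linked set form an antichain in $\V$, so there are only countably many of them. This settles the $\sigma$-linked case.

Let $\B$ be $\infty$-subcomplete and $p\in\B^+$. Define the sets $E_{n+1}$ as in the proof of Theorem \ref{thm:pres}(a), with $\bB^+$ in place of $\bD$. The argument given there, with $\bG$ trivial, shows that they are dense in $\bB$. Choose $\bK\ni\bp$ generic over $\bN$ and meeting all of them. Prescribing $\bK$ in Definition \ref{def:classes} gives a generic $G\ni p$ with $\dot A^G\sub\bar S$.
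\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:app}]
Let $\kappa$ be supercompact. After adding a Cohen subset of $\omega_1$, we may assume that $\diamondsuit$ holds. So $\CH$ holds and there is a Souslin tree.

Let $\Delta$ be either the class of $\infty$-subproper forcings that preserve all Souslin trees, or the class of those that are $\oo$-bounding. By Observations \ref{obs:omega1} and \ref{obs:souslin}, both classes contain all $\infty$-subcomplete forcings. Both contain random forcing, and the first contains all $\sigma$-linked forcings. Both are closed under two step iterations, by Theorem \ref{thm:iter} with $\nu=2$.

Let $f:\kappa\to\V_\kappa$ be a Laver function \cite{Lav}. Define an RCS iteration by letting $\B_{\alpha+1}$ be the completion of
\[\B_\alpha*\dot\Q_\alpha*\dot{\mathrm{Col}}(\omega_1,|\B_\alpha|),\]
where $\dot\Q_\alpha=f(\alpha)$ if this is a $\B_\alpha$-name for a member of $\Delta$, and $\dot\Q_\alpha$ is trivial otherwise. The iteration is standard, so $\B_\kappa\in\Delta$ by Theorem \ref{thm:main}(1). The earlier algebras may be taken in $\V_\kappa$. They preserve the regularity of $\kappa$, so their union is dense in $\B_\kappa$.

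Let $G\sub\B_\kappa$ be generic. We show that $\V[G]$ satisfies the forcing axiom for $\Delta$. Let $\Q=\dot\Q^G$, where $\dot\Q$ is forced to be in $\Delta$, and let $\seq{A_\xi}{\xi<\omega_1}$ be dense subsets of $\Q$. For a large $\chi$, choose $j:\V\to M$ with critical point $\kappa$, $j(\kappa)>\chi$, ${}^\chi M\sub M$ and $j(f)(\kappa)=\dot\Q$. Corresponding $\B_\kappa$-extensions of $\V$ and $M$ have the same $H_{\chi^+}$. So by Lemma \ref{lem:param}, $\dot\Q$ names a member of $\Delta$ in $M$ too. Thus $j(\vB)$ begins with $\vB$ and continues with $\dot\Q$.

Extend $G$ to a generic $H\sub j(\B_\kappa)$, and let $g\sub\Q$ be the filter it adds at stage $\kappa$. Since $j$ is the identity on a dense subset of $\B_\kappa$, it lifts to $j:\V[G]\to M[H]$. By the closure of $M$, the set $j[g]$ is in $M[H]$. It generates a filter on $j(\Q)$ that meets every member of $j(\seq{A_\xi}{\xi<\omega_1})=\seq{j(A_\xi)}{\xi<\omega_1}$. By elementarity, $\V[G]$ has a filter on $\Q$ that meets every $A_\xi$.

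Hence $\SCFA$ holds in $\V[G]$, even for $\infty$-subcomplete forcing. The forcing axiom for random forcing gives $\neg\CH$. With the first choice of $\Delta$, the Souslin tree survives, so $\MA_{\aleph_1}$ fails, while $\MA_{\aleph_1}(\sigma\text{-linked})$ holds. This proves (1) and (3). With the second choice, the $\aleph_1$ many reals of $\V$ form a dominating family. This proves (2).
\end{proof}

\section{Conclusion}

All three forcing classes, and all the properties $\Phi$, are preserved by any iteration whose limits satisfy (F1) and (F2). The suprema condition is carried along by clause (iii) in the Fusion Lemma, but it is never used to obtain anything else. We have not treated the further variants in \cite{FS} for Jensen's ``nicely subproper'' iterations, in which limits of countable cofinality are left largely unspecified. Nor do our arguments decide the question, asked there, of whether every $\infty$-subcomplete forcing is subcomplete.

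\end{document}
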